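\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\renewcommand{\theprop}{\Alph{prop}}

\newcommand{\FB}{F_{\mathbb B}}
\newcommand{\EB}{E_{\mathbb B}}
\newcommand{\bPi}{\mathbf{\Pi}^0}
\newcommand{\bSi}{\mathbf{\Sigma}^0}

\begin{document}

\title[Becker's relation and Baire category]
{A Baire category proof that Becker's relation is not an
orbit equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"oksal, Lichman and Solecki proved in ZFC that Becker's idealistic
equivalence relation is not classwise Borel embeddable into an orbit
equivalence relation. We give a short proof from Ulm's theorem and textbook
facts about Borel sets and Baire category. It needs no completeness results
in the Borel hierarchy, no analysis of $\mathbb E_0$, and none of the
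Becker--Kechris theorems on Polish group actions. The same proof rules out
every Borel reduction whose range has Borel saturation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Let $X\subseteq 2^{\omega\times\omega\times\omega}$ be the
Polish space of abelian $p$-groups with universe $\omega$. For $H,K\in X$, put
$H\mathrel{\FB}K$ if the quotients of $H$ and $K$ by their maximal divisible
subgroups are isomorphic. Let $D=\mathbb Z(p^\infty)^{(\omega)}$. Becker's
relation $\EB$ is defined on the pairs $(H,c)$, where $H\in X$ and
$c\colon D\to H$ is an embedding, by
$(H,c)\mathrel{\EB}(K,d)\iff H\cong K$.

An \emph{orbit equivalence relation} is one induced by a Borel action of a
Polish group on a standard Borel space. Two equivalence relations are
\emph{classwise Borel isomorphic} if there are Borel reductions in both
directions that induce mutually inverse maps on classes. A relation is
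\emph{classwise Borel embeddable} into $E$ if it is classwise Borel isomorphic
to the restriction of $E$ to an invariant Borel set.

\begin{thm}[{K\"oksal--Lichman--Solecki \cite[Theorems 1.5 and 3.5]{KLS}}]
\label{main}
Neither $\EB$ nor $\FB$ is classwise Borel embeddable into an orbit
equivalence relation.
\end{thm}

The theorem is of interest because these relations, like orbit equivalence
relations, are analytic, are idealistic, and have Borel classes.

\subsection*{Previous work}
Assuming analytic determinacy, Becker \cite{Be} showed that $\EB$ is not an
orbit equivalence relation. Under the same assumption, Calderoni and Motto Ros
\cite{CM} proved Theorem~\ref{main} for $\EB$, using admissible ordinals and
Steel's forcing with tagged trees \cite{St}. Marker \cite{Ma} had used Steel
forcing earlier for a similar purpose.

The only previous ZFC proof that we know is that of \cite{KLS}. It has three
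parts.
\begin{enumerate}
\item Certain $\FB$-classes are $\bPi_{\beta+2}$-hard. This rests on Wadge
reductions to sets of trees of given Lusin height, built by transfinite
recursion from sums, products and joins of trees.
\item $\mathbb E_0$ is not Borel reducible to $\FB$. This uses coanalytic ranks
and a zero--one law.
\item Given (2), two theorems of Becker and Kechris
\cite[5.2.1 and 5.1.10]{BK} produce a $\bPi_{\beta+1}$ orbit,
contradicting (1).
\end{enumerate}

\subsection*{What is new}
We do not look for a single orbit of low complexity. We show that it is enough
to find an invariant \emph{set} of low complexity on which the Ulm length is
bounded. Such a set comes from a direct category argument
(Proposition~\ref{down}), for which the action need not even be made
continuous. This replaces (2) and (3). In place of (1), one application of
retagging shows that no such set exists (Proposition~\ref{up}). Both
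propositions are proved in full below. We do not need, and do not reprove, the
exact complexity results of \cite{KLS}.

The argument also shows that the Borel inverse in Theorem~\ref{main} is
superfluous. We have not seen this stated before.

\begin{thm}\label{faithful}
If $f$ is a Borel reduction of $\EB$ or $\FB$ to an orbit equivalence relation,
then the saturation of the range of $f$ is not Borel.
\end{thm}

Several ingredients are borrowed. The sets $X_\beta$ below and the focus on the
class $\bPi_{\beta+1}$ come from \cite{Be,CM,KLS}. Adding the group of a tree
as a direct summand is as in \cite{KLS}, and such groups are classical
\cite{CH}. Lemma~\ref{retag} is a Baire category form of Steel's retagging
lemma \cite{St}; see also \cite[Appendix A]{CM}. Closing a Polish topology
under Vaught transforms is the first step in the proof of the Becker--Kechris
realization theorem \cite{BK}; see also \cite{Ch}.

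\section{Standard facts}

Put $p^0H=H$ and $p^{\alpha+1}H=p(p^\alpha H)$, and take intersections at limit
ordinals. With $H[p]=\{a\in H: pa=0\}$, the Ulm invariants of $H$ are
\[
u_\alpha(H)=\dim_{\mathbb F_p}\bigl((p^\alpha H)[p]/(p^{\alpha+1}H)[p]\bigr)
\in\omega\cup\{\infty\}.
\]
They are additive over direct sums. We regard $\oplus$ as a continuous
operation on $X$ by fixing a bijection $\omega^2\to\omega$. Besides the Baire
category theorem and the Baire property of Borel sets, the proof of
Theorem~\ref{main} uses three facts.

\begin{enumerate}
\item[(F1)] \emph{Ulm's theorem} \cite[Theorems 3 and 14]{Ka}:
$H\mathrel{\FB}K$ if and only if $u_\alpha(H)=u_\alpha(K)$ for all
$\alpha<\omega_1$.
\item[(F2)] Countably many Borel subsets of a Polish space can be made clopen
in a finer Polish topology. An increasing sequence of Polish topologies with
the same Borel sets generates a Polish topology. Neither operation changes the
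Borel sets \cite[13.1 and 13.3]{Ke}.
\item[(F3)] Let a Polish group $G$ act in a Borel way on a standard Borel space
$Z$. If $U\subseteq Z$ is Borel and $V\subseteq G$ is open, then the
\emph{Vaught transform}
\[
U^{\Delta V}=\bigl\{z\in Z:\{h\in V: hz\in U\}\text{ is nonmeager}\bigr\}
\]
is Borel \cite[16.1]{Ke}.
\end{enumerate}
Clearly $U^{\Delta V}$ commutes with countable unions in each of $U$ and $V$.

For $\gamma<\omega_1$ define the $\FB$-invariant set
\[
X_\gamma=\{H\in X: u_\alpha(H)=\infty\text{ for all }\alpha<\gamma\}.
\]
For $a\in\omega$ and $\alpha<\omega_1$, the set $\{H:a\in p^\alpha H\}$ is
Borel, by induction on $\alpha$. The condition $u_\alpha(H)\ge k$ says that
there are $k$ elements of $(p^\alpha H)[p]$ with no nontrivial
$\mathbb F_p$-linear combination in $p^{\alpha+1}H$. Hence each $X_\gamma$ is
Borel.

\section{Invariant sets of low complexity are unbounded}

\begin{prop}\label{up}
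Let $0<\beta<\omega_1$ satisfy $\omega\beta=\beta$. If an $\FB$-invariant
$\bPi_{\beta+1}$ set $S\subseteq X$ meets $X_\beta$, then it meets $X_\gamma$
for every $\gamma<\omega_1$.
\end{prop}

A \emph{tree} is a function $\pi$ that assigns to each integer $n\ge1$ a parent
$\pi(n)\in\{0,\dots,n-1\}$. Its root is $0$. Trees form a compact
zero-dimensional space in the product topology. To a tree we attach the abelian
$p$-group
\[
A_\pi=\langle e_0,e_1,\dots\mid e_0=0,\ pe_n=e_{\pi(n)}\ (n\geq1)\rangle .
\]
Every element has a unique \emph{normal form}, a finite sum
$\sum_{n\ge1}c_ne_n$ with $0\le c_n<p$. For existence, carry from the largest
index downwards. For uniqueness, note that in a nontrivial integer combination
of the relators $pe_n-e_{\pi(n)}$, the last nonzero coefficient is a multiple
of $p$. Coding a normal form by the number $\sum c_np^{n-1}$ makes
$\pi\mapsto A_\pi$ a continuous map into $X$.

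Let $\infty$ be greater than all ordinals. For $\gamma<\omega_1$, let
$P_\gamma$ be the set of \emph{tagged trees} $(\pi,t)$, where
$t\colon\omega\to\gamma\cup\{\infty\}$, $t(0)=\infty$, and
\begin{equation}\label{rule}
t(n)<t(\pi(n))\quad\text{or}\quad t(\pi(n))=\infty\qquad(n\ge1).
\end{equation}
This is a closed subset of a countable product of countable discrete spaces, so
it is Polish. A \emph{$\gamma$-condition} $r$ is a finite tagged tree on some
$\{0,\dots,N\}$ that obeys the same rules. We write $r(n)$ for its tag at $n$.
The conditions determine a basis of nonempty open subsets of $P_\gamma$.

Call $(\pi,t)\in P_\gamma$ \emph{full} if every node has infinitely many
children with each tag that \eqref{rule} permits. Any condition can be extended
by one more such child, so the full tagged trees are comeager in $P_\gamma$.

\begin{lemma}\label{full}
If $(\pi,t)\in P_\gamma$ is full, then $u_\alpha(A_\pi)=\infty$ for
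$\alpha<\gamma$ and $u_\alpha(A_\pi)=0$ for $\alpha\ge\gamma$. In particular,
$X_\gamma\neq\emptyset$.
\end{lemma}

\begin{proof}
The set $M_\alpha=\{n:t(n)\ge\alpha\}$ is closed under taking parents. So
$\langle e_n:n\in M_\alpha\rangle$ consists of the elements whose normal form
is supported in $M_\alpha$. By induction, this subgroup is $p^\alpha A_\pi$.
The limit step follows from the description by normal forms. The successor step
holds because, by fullness, $M_{\alpha+1}$ is exactly the set of parents of
nodes in $M_\alpha$.

If $\alpha\ge\gamma$, then $M_\alpha=M_{\alpha+1}$. If $\alpha<\gamma$, the
children of the root with tag $\alpha$ give infinitely many elements of
$(p^\alpha A_\pi)[p]$ that are independent modulo $p^{\alpha+1}A_\pi$.
\end{proof}

For a Borel set $B$ of trees, write $r\Vdash_\gamma B$ if $\pi\in B$ for
comeagerly many $(\pi,t)\in P_\gamma$ extending $r$. If the complement of $B$
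is a countable union of Borel sets $C_i$, then the Baire property and the Baire
category theorem give
\begin{equation}\label{neg}
r\nVdash_\gamma B\iff r'\Vdash_\gamma C_i
\text{ for some $i$ and some extension $r'$ of $r$.}
\end{equation}
Write $r\sim_\alpha s$ if the conditions $r,s$ have the same underlying finite
tree and $\min(r(n),\alpha)=\min(s(n),\alpha)$ for all its nodes $n$.

\begin{lemma}[Retagging]\label{retag}
Let $\xi\geq1$ and $\beta,\gamma\ge\omega\xi$ be countable, and let $B$ be a
$\bPi_\xi$ set of trees. If $r$ is a $\beta$-condition, $s$ is a
$\gamma$-condition, and $r\sim_{\omega\xi}s$, then
$r\Vdash_\beta B\iff s\Vdash_\gamma B$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. By symmetry, it suffices to assume $r\nVdash_\beta B$
and prove $s\nVdash_\gamma B$. By \eqref{neg}, there are an extension $r'$ of
$r$, an ordinal $\eta<\xi$, and a $\bPi_\eta$ set $C$ disjoint from $B$ with
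$r'\Vdash_\beta C$. Here $\bPi_0$ means clopen. If $\eta=0$, lengthen $r'$ so
that every tree extending its underlying finite tree lies in $C$.

Let $\{0,\dots,N\}$ be the nodes of $r'$, and put
\[
v(n)=\min\bigl(r'(n),\ \omega\eta+(N-n)\bigr)<\omega\xi\qquad(n\le N).
\]
By \eqref{rule} and $\pi(n)<n$, the function $v$ strictly decreases from parent
to child. Also $v(n)\le s(n)$ on the nodes of $s$, because
$r\sim_{\omega\xi}s$. So we get a $\gamma$-condition $s'$ extending $s$ by
taking the tree of $r'$, keeping the tags of $s$, and giving each new node $n$
the tag $v(n)$. By construction, $r'\sim_{\omega\eta}s'$. Hence
$s'\Vdash_\gamma C$, by the induction hypothesis if $\eta>0$ and by the choice
of $r'$ if $\eta=0$. Thus $s\nVdash_\gamma B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{up}]
We may assume $\gamma\ge\beta$. Fix $H\in S\cap X_\beta$ and consider the
$\bPi_{\beta+1}$ set
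\[
B=\{\pi: H\oplus A_\pi\in S\}.
\]
If $(\pi,t)\in P_\beta$ is full, then $H\oplus A_\pi$ and $H$ have the same Ulm
invariants by Lemma~\ref{full}. So $\pi\in B$ by (F1).

We claim that $\pi\in B$ also for comeagerly many $(\pi,t)\in P_\gamma$.
Otherwise, \eqref{neg} gives a $\gamma$-condition $s$ and a $\bPi_\beta$ set
$C$ disjoint from $B$ with $s\Vdash_\gamma C$. Replace every tag $\ge\beta$ in
$s$ by $\infty$. The result is a $\beta$-condition $r$ with $r\sim_\beta s$.
Since $\omega\beta=\beta$, Lemma~\ref{retag} gives $r\Vdash_\beta C$. Then some
full $(\pi,t)\in P_\beta$ has $\pi\notin B$, a contradiction.

So there is a full $(\pi,t)\in P_\gamma$ with $\pi\in B$. By Lemma~\ref{full},
$H\oplus A_\pi\in S\cap X_\gamma$.
\end{proof}

\section{Group actions give bounded invariant sets}

\begin{prop}\label{down}
Let a Polish group $G$ act in a Borel way on a nonempty Polish space $Y$, and
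suppose that $U^{\Delta V}$ is open for all open $U\subseteq Y$ and
$V\subseteq G$. Let $g\colon Y\to X$ be a Borel map that sends each orbit into
one $\FB$-class. Then there are a nonempty invariant $G_\delta$ set
$W\subseteq Y$ and $\gamma<\omega_1$ with $g(W)\cap X_\gamma=\emptyset$.
\end{prop}

\begin{proof}
Fix countable bases of nonempty open sets for $Y$ and $G$.

\emph{Step 1: a substitute for continuity.} Let
\[
Q=\{z\in Y: z\in U^{\Delta V}\text{ for all open }U\ni z\text{ and }V\ni1\}.
\]
(For a continuous action, $Q=Y$.) It suffices to consider basic $U$ and $V$,
and each set $(Y\setminus U)\cup U^{\Delta V}$ is $G_\delta$. So $Q$ is
$G_\delta$, hence Polish. Right translation by $h\in G$ shows that
\begin{equation}\label{Q}
hz\in Q\iff z\in U^{\Delta V}\text{ for all open }U\ni hz\text{ and }V\ni h .
\end{equation}
Thus $\{h:hz\notin Q\}$ is the union of the sets $\{h\in V:hz\in U\}$ over the
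basic $U,V$ with $z\notin U^{\Delta V}$. These sets are meager by definition, so
\begin{equation}\label{generic}
\text{for every $z\in Y$, the set $\{h\in G:hz\in Q\}$ is comeager.}
\end{equation}
In particular, $Q\neq\emptyset$. For all open $U$ and $V$ we obtain
\begin{equation}\label{transl}
U^{\Delta V}=V^{-1}\cdot(U\cap Q),
\end{equation}
where $\subseteq$ follows from \eqref{generic} and $\supseteq$ from \eqref{Q}.

\emph{Step 2: a generic bound.} For each $a\in\omega$, the sets
\[
R_{a,\alpha}=\{z\in Q: a\in p^\alpha g(z)\setminus p^{\alpha+1}g(z)\}
\qquad(\alpha<\omega_1)
\]
are pairwise disjoint and have the Baire property in $Q$. So only countably
many of them are nonmeager in $Q$. Choose $\lambda<\omega_1$ such that
$\bigcup_aR_{a,\lambda}$ is meager in $Q$. For $z\in Q$ outside this union,
$p^\lambda g(z)=p^{\lambda+1}g(z)$. Hence there are open sets $U_n\subseteq Y$,
with each $U_n\cap Q$ dense in $Q$, such that
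\begin{equation}\label{bound}
u_\lambda(g(z))=0\quad\text{for all }z\in Q\cap\textstyle\bigcap_nU_n .
\end{equation}

\emph{Step 3: the invariant set.} Put
\[
W=\bigcap_n\ \bigcap_{V\text{ basic}}U_n^{\Delta V}
=\bigl\{z\in Y: hz\in\textstyle\bigcap_nU_n
\text{ for comeagerly many }h\in G\bigr\}.
\]
The first description shows that $W$ is $G_\delta$, and the second that it is
invariant. By \eqref{generic}, every orbit in $W$ meets $Q\cap\bigcap_nU_n$. So
$g(W)\cap X_{\lambda+1}=\emptyset$ by \eqref{bound}.

To see that $W\ne\emptyset$, it suffices by the Baire category theorem to show
that each $U_n^{\Delta V}\cap Q$ is dense in $Q$. Let $O\subseteq Y$ be an open
set that meets $Q$. The set $V\cdot(O\cap Q)$ equals $O^{\Delta V^{-1}}$ by
\eqref{transl}, so it is open. It meets $Q$ by \eqref{generic}, and therefore
it meets $U_n\cap Q$. Equivalently, $O\cap Q$ meets
$V^{-1}\cdot(U_n\cap Q)=U_n^{\Delta V}$.
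\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
A countable abelian $p$-group that contains a copy of $D$ is isomorphic to the
direct sum of $D$ and its reduced part. So the maps $(H,c)\mapsto H$ and
$H\mapsto(H\oplus D,\text{inclusion of }D)$ form a classwise Borel isomorphism
between $\EB$ and $\FB$, and it suffices to treat $\FB$.

Suppose the theorem fails. After restricting to an invariant Borel set, we have
a Borel action of a Polish group $G$ on a standard Borel space $Z$, with orbit
equivalence relation $E$, and Borel reductions $f\colon X\to Z$ and
$g\colon Z\to X$ such that
\begin{equation}\label{inverse}
g(f(H))\mathrel{\FB}H\quad\text{and}\quad f(g(z))\mathrel{E}z
\qquad(H\in X,\ z\in Z).
\end{equation}

Let $\beta_0=1$, and let $\tau_0$ be a Polish topology on $Z$ with the given
Borel sets. Recursively choose countable ordinals $\beta_{n+1}>\omega\beta_n$
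and Polish topologies $\tau_{n+1}\supseteq\tau_n$ with the same Borel sets so
that:
\begin{itemize}
\item $g^{-1}(X_{\beta_n})$ is $\tau_{n+1}$-closed;
\item $U^{\Delta V}\in\tau_{n+1}$ for all $U\in\tau_n$ and all open
$V\subseteq G$;
\item $f^{-1}(U)$ is $\bSi_{\beta_{n+1}}$ for all $U\in\tau_n$.
\end{itemize}
This is possible by (F2) and (F3), since only $U$ and $V$ from countable bases
need to be considered.

Let $\beta=\sup_n\beta_n$, so that $\omega\beta=\beta$. Give $Z$ the Polish
topology generated by $\bigcup_n\tau_n$. Every open set $U$ is a countable
union of sets from $\bigcup_n\tau_n$. Hence every $U^{\Delta V}$ is open, and
$f^{-1}(U)$ is $\bSi_\beta$. The invariant set
\[
Y=g^{-1}(X_\beta)=\textstyle\bigcap_n g^{-1}(X_{\beta_n})
\]
is closed, and it is nonempty because it contains $f(X_\beta)$.

Proposition~\ref{down} gives a nonempty invariant $G_\delta$ set $W\subseteq Y$
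and $\gamma<\omega_1$ with $g(W)\cap X_\gamma=\emptyset$. The set $f^{-1}(W)$
is $\FB$-invariant and $\bPi_{\beta+1}$. It meets $X_\beta$, since it contains
$g(W)$ by \eqref{inverse}. By Proposition~\ref{up}, it contains some
$H\in X_\gamma$. But then $g(f(H))\in g(W)\cap X_\gamma$ by \eqref{inverse},
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
The reduction of $\FB$ to $\EB$ given above meets every $\EB$-class, so again
it suffices to treat $\FB$. Suppose that the saturation $Z$ of $f(X)$ is Borel,
and let $E$ be the orbit equivalence relation on $Z$. The set
$\{(z,H):f(H)\mathrel{E}z\}$ is analytic. By the Jankov--von Neumann
uniformization theorem \cite[18.1]{Ke}, there is a map $g\colon Z\to X$ with
$f(g(z))\mathrel{E}z$ for all $z$ that is measurable for the $\sigma$-algebra
generated by the analytic sets. Since $f$ is a reduction, $g$ is a reduction
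and \eqref{inverse} holds.

The proof of Theorem~\ref{main} used that $g$ is Borel in only two places.
First, the sets $g^{-1}(X_\alpha)$ had to be Borel. Such a set and its
complement are the saturations of $f(X_\alpha)$ and $f(X\setminus X_\alpha)$.
Both are analytic, hence Borel by Souslin's theorem \cite[14.11]{Ke}. Second,
the sets $R_{a,\alpha}$ in Proposition~\ref{down} had to have the Baire
property in $Q$. They do, because analytic subsets of a Polish space have the
Baire property \cite[21.6]{Ke}. So the same contradiction follows.
\end{proof}

\subsection*{The idealistic example}
For completeness, we recall Becker's argument that $\FB$ has the other
properties mentioned in the introduction; see \cite{CM,KLS}. We have
$H\mathrel{\FB}K$ if and only if $H\oplus D\cong K\oplus D$. Isomorphism on $X$
is induced by the usual action of $S_\infty$, so it is analytic and has Borel
classes \cite[15.14]{Ke}. The same therefore holds for $\FB$. For the
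$\FB$-class $C$ of $H$, let
\[
I_C=\bigl\{A\subseteq C:\{h\in S_\infty:h\cdot(H\oplus D)\in A\}
\text{ is meager}\bigr\}.
\]
This is a proper ccc $\sigma$-ideal on $C$ that does not depend on the choice
of $H$. For Borel $A\subseteq X^2$, the set of $H$ such that
$\{h:(H,h\cdot(H\oplus D))\in A\}$ is meager is Borel \cite[16.1]{Ke}. This is
what it means for $\FB$ to be idealistic. Thus, in ZFC, $\FB$ is an idealistic
analytic equivalence relation with Borel classes that is not classwise Borel
isomorphic to an orbit equivalence relation.

\end{document}
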